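\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Complexity of minimal subshifts unrestricted along a set]{The word complexity of minimal subshifts which are unrestricted along a given set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov proved that for every $S\subset\N$ of zero Banach density, some minimal zero entropy subshift realizes all patterns along $S$. We study how small such a subshift can be. If the alphabet has $q$ letters and $s(n)$ is the largest number of elements of $S$ in an interval of length $n$, then it must have at least $\max(n+1,q^{s(n)})$ words of length $n$. We construct a minimal, uniquely ergodic one with at most $(nq^{s((1+\eps)n)})^{1+\eps}$ such words for all large $n$. Apart from unique ergodicity, the result holds for every $S$ which is not piecewise syndetic, and this is the largest possible class.

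As a corollary, the infimum of the entropies of subshifts realizing all patterns along an arbitrary set $S$ is $d^*(S)\ln q$, which answers a question of Koutsogiannis, Le, Moreira, Pavlov, and Richter. We also show that the dilation of $n$ cannot be removed, that $\eps$ cannot be replaced by $o(1)$, that the product cannot be replaced by a maximum, and that the infimum need not be attained.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Sarnak's conjecture predicts that the M\"obius function $\mu$ is orthogonal to every sequence produced by a dynamical system of zero entropy. (Our terminology is collected in Section~\ref{defs}.) Eisner \cite{Eisner} conjectured that, for minimal systems, orthogonality persists when orbits are sampled at polynomial times. Counterexamples were given in \cite{KLR} and \cite{LianShi}, and Pavlov, building on \cite{Pavlov08}, showed that the failure has nothing to do with arithmetic.

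Fix an alphabet $A$ with $q\geq2$ letters, and write $\log$ for the logarithm to base $q$. A subshift $X\subset A^\Z$ is \textbf{unrestricted along} $S$ if every $u\in A^S$ is the restriction of a point of $X$.

\begin{theorem}[\cite{Pavlov}]\label{oldthm}
If $S\subset\N$ has zero Banach density, then some minimal subshift of zero entropy is unrestricted along $S$.
\end{theorem}

The strongest subsequent results known to us are due to Koutsogiannis, Le, Moreira, Pavlov, and Richter \cite[\S\S1.2--1.4]{KLMPR}. They proved that any bounded function on a set of zero Banach density can be interpolated in a strictly ergodic system of zero entropy. Extending work of Glasner and Weiss \cite{GW}, they showed that interpolation in (totally) minimal systems is possible exactly when $S$ is not piecewise syndetic. For $d^*(S)=\delta\leq1/2$, they showed that the entropy needed to interpolate all $A$-valued functions on $S$ lies between
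\[
\delta\ln q\qquad\text{and}\qquad-\delta\ln\delta-(1-\delta)\ln(1-\delta)+\delta\ln(q-1),
\]
and they asked whether the upper bound can be improved.

When $d^*(S)=0$, these statements say only that the number $p_X(n)$ of words of length $n$ grows subexponentially. There is an evident lower bound for this number. Let $s(t)$ be the largest number of elements of $S$ in an interval of at most $t$ integers. If $S$ is infinite and $X$ is unrestricted along $S$, then $X$ is infinite, and so the Morse--Hedlund theorem and a direct count give
\begin{equation}\label{lower}
p_X(n)\geq\max\big(n+1,\,q^{s(n)}\big).
\end{equation}
Our main result is that one subshift can come close to this bound at all scales, and that minimality and unique ergodicity can be had at no further cost.

\begin{theorem}\label{mainthm}
For every infinite $S\subset\N$ and every $\eps>0$, there is a subshift $X\subset A^\Z$ which is unrestricted along $S$ and satisfies
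\[
p_X(n)\leq\big(n\,q^{s((1+\eps)n)}\big)^{1+\eps}\qquad\text{for all large }n.
\]
If $S$ is not piecewise syndetic, then $X$ can be taken minimal. If $d^*(S)=0$, then $X$ can be taken minimal and uniquely ergodic.
\end{theorem}

By the results of \cite{GW} and \cite{KLMPR} mentioned above, the hypothesis for minimality is necessary. The following consequences come from (\ref{lower}), the limit $s(n)/n\to d^*(S)$, and the inequality $s(2n)\leq2s(n)$.

\begin{corollary}\label{cor}
Let $S\subset\N$ be infinite and let $\eps>0$.
\begin{enumerate}
\item The infimum of $h(X)$ over subshifts unrestricted along $S$ is $d^*(S)\ln q$. If $S$ is not piecewise syndetic, the infimum over minimal subshifts is the same.
\item If $d^*(S)=0$, then some strictly ergodic $X$ unrestricted along $S$ has $p_X(n)\leq n^{1+\eps}q^{(2+\eps)s(n)}$ for large $n$. In particular, a minimal subshift of polynomial complexity can be unrestricted along $S$ if and only if $s(n)=O(\log n)$.
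\item If $S=Q(\N)$ for a polynomial $Q:\N\to\N$ of degree $d\geq2$ with leading coefficient $a$, then some strictly ergodic $X$ unrestricted along $S$ satisfies, for large $n$,
\[
(1-\eps)(n/a)^{1/d}\leq\log p_X(n)\leq(1+\eps)(n/a)^{1/d}.
\]
The lower bound holds for every $X$ unrestricted along $S$.
\end{enumerate}
\end{corollary}

Item (1) answers the question from \cite{KLMPR}: the lower bound there is the correct value for every $S$. With $A=\{-1,1\}$, item (3) gives a strictly ergodic subshift with at most $2^{(1+\eps)(n/a)^{1/d}}$ words of each large length $n$ which contains a point $x$ with
\[
\frac1N\sum_{n=1}^N\mu(n)\,x(Q(n))\to\frac6{\pi^2}.
\]

It is natural to hope that the gaps between Theorem~\ref{mainthm} and (\ref{lower}) come only from the proof. Our second result shows that this is not so.

\begin{theorem}\label{sharp}
For each of the following statements, there is an infinite $S\subset\N$ such that the statement holds for every subshift $X\subset A^\Z$ unrestricted along $S$, minimal or not.
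\begin{enumerate}
\item $d^*(S)=0$, $s(n)/\log n\to\infty$, and $\limsup\,\log p_X(n)/s(n)\geq2$.
\item $s(n)\sim\sqrt n$ and $\limsup\,\log p_X(n)/s(n)>1$.
\item $S$ is not piecewise syndetic, $d^*(S)>0$, and $h(X)>d^*(S)\ln q$.
\item $d^*(S)=0$ and $\limsup\,\log p_X(n)/\max(\log n,\,s(1.1n))\geq1.06$.
\end{enumerate}
\end{theorem}

By (1), the dilation of $n$ in Theorem~\ref{mainthm} is needed, and the constant $2$ in Corollary~\ref{cor}(2) is optimal. By (2), $\eps$ cannot be replaced by a quantity tending to $0$. By (3), the infimum in Corollary~\ref{cor}(1) need not be attained. By (4), the product of $n$ and $q^{s((1+\eps)n)}$ cannot be replaced by their maximum.

Like Theorem~\ref{oldthm}, our construction is a block concatenation in the tradition of Hahn and Katznelson \cite{HK}. The difference is that we never record where the elements of $S$ are. Instead we use the fact, familiar from covering arrays \cite{KS}, that slightly more than $q^t$ random words realize all patterns on all $t$-element sets. (A single application of this fact would give the first sentence of Corollary~\ref{cor}(1).) We alternately concatenate and subsample, in the spirit of the recursive pseudorandom generator of \cite{INW}. This alone would lose a constant factor in the exponent, because a window may straddle independent blocks. To avoid that loss, we give each block a capacity and limit the total capacity of neighboring blocks. Strictly ergodic subshifts of prescribed complexity, with no set $S$ involved, are constructed by other means in \cite{GLMZ}.

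\section{Definitions}\label{defs}

A \textbf{subshift} is a nonempty closed shift-invariant set $X\subset A^\Z$. It is \textbf{minimal} if all orbits are dense, \textbf{uniquely ergodic} if it has only one invariant Borel probability measure, and \textbf{strictly ergodic} if it has both properties. We write $L_n(X)$ for the set of words of length $n$ occurring in points of $X$. The \textbf{complexity} of $X$ is the nondecreasing function $p_X(n)=|L_n(X)|$, and its \textbf{entropy} is $h(X)=\lim\frac1n\ln p_X(n)$.

Intervals of positions are intervals of integers, and a word of length $m$ may be indexed by any interval of length $m$. The \textbf{Banach density} of $S$ is $d^*(S)=\lim s(n)/n$. The set $S$ is \textbf{not piecewise syndetic} if for every $l$, all sufficiently long intervals contain $l$ consecutive integers outside $S$. This holds whenever $d^*(S)=0$.

For measures on a finite set, $\nu(f)$ is the integral of $f$, and inequalities between measures are pointwise.

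\section{Proof of Theorem~\ref{mainthm}}\label{proof}

We begin with the subsampling step.

\begin{lemma}\label{sample}
Let $\nu$ be a probability measure on a finite set. Let $\mathcal R$ be a finite family of probability measures $\rho$ with $\nu\geq\beta_\rho\rho$, where $\beta_\rho\geq\beta>0$. Let $\Phi$ be a finite family of $[0,1]$-valued functions containing the constant $1$, and let $0<\eta\leq1/2$. Then there are probability measures $\nu'\ll\nu$ and $\rho'\ll\rho$ \textup{(}for $\rho\in\mathcal R$\textup{)} such that the support of $\nu'$ has at most
\[
M=\big\lceil3\eta^{-2}\beta^{-1}\ln(2+2|\mathcal R||\Phi|)\big\rceil
\]
elements, $\nu'\geq(1-\eta)\beta_\rho\rho'$, and $|\rho'(f)-\rho(f)|\leq4\eta$ for all $f\in\Phi$. If $\beta_\rho=1$, then $\rho'=\nu'$.
\end{lemma}

\begin{proof}
Let $\psi_\rho=\beta_\rho\,d\rho/d\nu\in[0,1]$, and let $\nu'$ be the empirical measure of $M$ independent samples from $\nu$. The function $\psi_\rho f$ has mean $\beta_\rho\rho(f)$ and variance at most $\beta_\rho$. By Bernstein's inequality,
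\[
|\nu'(\psi_\rho f)-\beta_\rho\rho(f)|\leq\eta\beta_\rho
\]
fails with probability at most $2e^{-M\eta^2\beta/3}$. So for some sample it holds for all $\rho$ and $f$. Put $\rho'=\psi_\rho\nu'/\nu'(\psi_\rho)$. Then $\nu'\geq\nu'(\psi_\rho)\rho'\geq(1-\eta)\beta_\rho\rho'$, and $|\rho'(f)-\rho(f)|\leq2\eta/(1-\eta)\leq4\eta$. If $\beta_\rho=1$, then $\psi_\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Assume $\eps<1$ and put $g(t)=s(t)+\log t$. This function is nondecreasing and unbounded, and $g(am)\leq ag(m)$ for integers $a\geq1$ and $m\geq2$. Since $\eps$ is arbitrary, it suffices to obtain
\begin{equation}\label{goal}
\log p_X(n)\leq(1+6\eps)(1+\eps)\,g((1+\eps)n)\qquad\text{for large }n.
\end{equation}

\medskip\noindent\textbf{Step 1: scales.}
Put $k=\lceil2/\eps\rceil$, $K=2k+1$, and $R=\lfloor K/\eps\rfloor$. Call $m\in\{2,4,8,\ldots\}$ \textbf{active} if the real interval $(g(km),g(4km)]$ contains an integer power of $1+\eps$. Let $m_1<m_2<\cdots$ be the active numbers, and put
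\[
t_j=\eps g(m_j)/K.
\]
Each power of $1+\eps$ lies in at most two of these intervals, and the intervals lie above $1$. Hence $4kg(m_j)\geq g(4km_j)\geq(1+\eps)^{j/2}$, and so $t_j$ grows at least exponentially.

We claim that for each large $n$ there are $n'\geq n$ and $j$ with
\begin{equation}\label{scale}
km_j\leq n'<2km_j\qquad\text{and}\qquad g(n'+2m_j)\leq(1+\eps)\,g((1+\eps)n).
\end{equation}
Let $m$ be the power of $2$ with $km\leq n<2km$. If $m$ is active, take $m_j=m$ and $n'=n$, noting that $2m\leq\eps n$. Otherwise, let $m_j$ be the next active number and take $n'=km_j$. Then $(g(km),g(2km_j)]$ contains no power of $1+\eps$, so $g(n'+2m_j)\leq g(2km_j)\leq(1+\eps)g(n)$.

Fix $j_0$ so large that the estimates below which are said to follow ``by the choice of $j_0$'' hold. Each is an asymptotic inequality involving only $q$, $\eps$, and the sequence $(t_j)$. For $j\geq j_0$, partition $\Z$ into intervals of length $m_j$, called \textbf{blocks of level} $j$, or $j$-blocks. We choose the partitions nested, and such that the blocks containing $0$ increase to $\Z$. The $j$-blocks inside a $(j+1)$-block are its \textbf{children}.

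\medskip\noindent\textbf{Step 2: environments and types.}
An \textbf{environment} $\omega$ assigns a number in $\{0,\ldots,R\}$ to each block of level greater than $j_0$. One example is
\[
\omega_S(I)=\lfloor|S\cap I|/t_i\rfloor\qquad(I\text{ of level }i).
\]
In a \textbf{random environment} the values are independent, and the value at an $i$-block $I$ has law $\pi_I$, where $\pi_I(0)=1-i^{-2}$ and $\pi_I(l)=1/(Ri^2)$ for $1\leq l\leq R$.

A \textbf{run} consists of $r\leq K$ consecutive blocks $I_1,\ldots,I_r$ of one level $i>j_0$. It is \textbf{overloaded} if $t_i\sum_l\omega(I_l)>s(rm_i)$. No run is overloaded for $\omega_S$. Define the \textbf{capacity} $\lambda_\omega(I)$ to be $0$ if $I$ belongs to an overloaded run, and $\omega(I)$ otherwise. Then for every environment and every run,
\begin{equation}\label{cap}
t_i\sum_{l=1}^r\lambda_\omega(I_l)\leq s(rm_i).
\end{equation}

Let $B=[a,a')$ be a $j$-block. Its \textbf{border} $\partial B$ is the set of blocks of levels $j_0<i\leq j$ which lie in
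\[
[a-Km_i,\,a+Km_i)\cup[a'-Km_i,\,a'+Km_i).
\]
Its \textbf{interior} $B^\circ$ is the set of all other blocks of these levels which lie in $B$. The \textbf{type} of $B$ is $\omega|_{\partial B}$, regarded up to translation. The set $T_j$ of types of level $j$ has at most $(R+1)^{4Kj}$ elements, and $T_{j_0}$ has only one. For $j>j_0$, the type $\tau$ of $B$ determines the capacity of $B$, which we denote by $\lambda(\tau)$.

If $B$ has level $j+1$, let $N(B)=\bigcup_{B'}\partial B'\setminus\partial B$, where $B'$ ranges over the children of $B$. A member of $\partial B'$ lying outside $B$ belongs to $\partial B$, and a member of $(B')^\circ$ is in the border of neither $B$ nor any child. Therefore
\begin{equation}\label{split}
B^\circ=N(B)\sqcup\bigsqcup_{B'}(B')^\circ .
\end{equation}

\medskip\noindent\textbf{Step 3: requests.}
A block in $\partial B\cup B^\circ$ is \textbf{relevant to} $B$ if it belongs to a run which meets $S\cap B$. A \textbf{request} of level $j$ is a triple $\xi=(B,u,\tau)$, where $B$ is a $j$-block, $u\in A^{S\cap B}$, and $\tau\in T_j$ agrees with $\omega_S$ on the relevant members of $\partial B$. We write $|\xi|=|S\cap B|$, and call $\xi$ \textbf{empty} if $|\xi|=0$. In that case there is no condition on $\tau$.

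We identify two requests if a translation carries $B$, $S\cap B$, $u$, and $\tau$ for one to the same data for the other. Everything that we attach to a request will respect this identification. There are at most $|T_j|(qm_j+1)^{s(m_j)}$ requests of level $j$.

If $j>j_0$ and $\xi$ is nonempty, then every run containing $B$ consists of relevant members of $\partial B$, and so $\lambda(\tau)=\omega_S(B)$. Thus all requests of level $j>j_0$ satisfy
\begin{equation}\label{size}
|\xi|<(\lambda(\tau)+1)t_j.
\end{equation}

Define
\[
b(\xi)=q^{-|\xi|}\prod_{I\in B^\circ\text{ relevant to }B}\pi_I(\omega_S(I)).
\]
At level $i$ there are at most $2K|\xi|$ relevant blocks, and $\omega_S$ is nonzero on at most $|\xi|/t_i$ blocks inside $B$. So by the choice of $j_0$,
\begin{equation}\label{weight}
b(\xi)\geq q^{-|\xi|}\exp\Big(-|\xi|\sum_{i>j_0}\Big(\frac{4K}{i^2}+\frac{\ln(Ri^2)}{t_i}\Big)\Big)\geq q^{-(1+\eps/2)|\xi|}.
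\end{equation}

The \textbf{planted environment} of $\xi$ is the random function $\omega$ on $\partial B\cup B^\circ$ which equals $\tau$ on $\partial B$, equals $\omega_S$ on the relevant members of $B^\circ$, and has independent values with laws $\pi_I$ elsewhere. If $I\subset B$ is a block, then anything relevant to $I$ is relevant to $B$. Hence $\xi_I(\omega)=(I,u|_{S\cap I},\omega|_{\partial I})$ is a request.

Suppose that $B'$ is a child of $B$. A run containing a member of $(B')^\circ$ lies in $B'$, so such a member is relevant to $B$ if and only if it is relevant to $B'$. Together with (\ref{split}), this has two consequences. First, given $\omega|_{N(B)}$, the restrictions of $\omega$ to the sets $\partial B'\cup(B')^\circ$ are independent, and are the planted environments of the requests $\xi_{B'}(\omega)$. Second, the numbers $b(\xi_{B'}(\omega))$ do not depend on $\omega$, and
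\begin{equation}\label{factor}
b(\xi)=\prod_{I\in N(B)\text{ relevant to }B}\pi_I(\omega_S(I))\cdot\prod_{B'}b(\xi_{B'}(\omega)).
\end{equation}

\medskip\noindent\textbf{Step 4: the measures.}
For each $j\geq j_0$ we construct a number $\gamma_j\in(0,1]$ and probability measures $\nu_\tau$ ($\tau\in T_j$) and $\rho_\xi$ ($\xi$ a request of level $j$) on $A^{m_j}$. Writing $C_\tau$ for the support of $\nu_\tau$, we require the following.
\begin{enumerate}
\item[(a)] For $\xi=(B,u,\tau)$, the measure $\rho_\xi$ is carried by words which agree with $u$, and $\nu_\tau\geq\gamma_j^{|\xi|}b(\xi)\rho_\xi$. In particular, $\rho_\xi=\nu_\tau$ if $\xi$ is empty.
\item[(b)] If $j>j_0$, then $\log|C_\tau|\leq(1+\eps)(\lambda(\tau)+2)t_j$.
\item[(c)] If $j>j_0$ and $w\in C_\tau$ is placed on a $j$-block $B$, then $\tau$ has an extension $\omega$ to $\partial B\cup N(B)$ with $w|_{B'}\in C_{\omega|_{\partial B'}}$ for all children $B'$.
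\end{enumerate}
The number $\gamma_j$ starts at $1$. During the whole construction it is multiplied by $1-i^{-2}$ at most three times for each $i\geq j_0$, once in this step and twice in the next. By the choice of $j_0$, it therefore stays above $q^{-\eps/2}$, and (\ref{weight}) gives
\begin{equation}\label{mass}
\gamma_j^{|\xi|}b(\xi)\geq q^{-(1+\eps)|\xi|}.
\end{equation}

At level $j_0$, let $\nu_\tau$ be uniform, and let $\rho_\xi$ be uniform on the words which agree with $u$. Suppose that level $j-1$ is complete. For $\tau\in T_j$ and a request $\xi=(B,u,\tau)$, define measures on concatenations by
\[
\tilde\nu_\tau=\E\bigotimes_{B'}\nu_{\omega|_{\partial B'}},\qquad
\tilde\rho_\xi=\E\bigotimes_{B'}\rho_{\xi_{B'}(\omega)}.
\]
In the first formula $\omega$ equals $\tau$ on $\partial B$ and is random on $N(B)$. In the second it is the planted environment of $\xi$. Keeping in the first average only those $\omega$ which equal $\omega_S$ on the relevant members of $N(B)$, and using (a) and (\ref{factor}), we get
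\[
\tilde\nu_\tau\geq\gamma_{j-1}^{|\xi|}b(\xi)\tilde\rho_\xi.
\]

For each $\tau$, apply Lemma~\ref{sample} to $\tilde\nu_\tau$ and the measures $\tilde\rho_\xi$ for requests of type $\tau$, with $\eta=\eta_j:=2^{-j^2}$. By (\ref{size}) and (\ref{mass}) we may take $\beta=q^{-(1+\eps)(\lambda(\tau)+1)t_j}$. The family $\Phi$ is $\{1\}$ unless Step 5 says otherwise, and it always has at most $2m_j^2$ members. Call the resulting measures $\nu_\tau$ and $\rho_\xi$, and put $\gamma_j=(1-j^{-2})\gamma_{j-1}$. Then (a) and (c) hold. Our count of requests gives $\ln(2+2|\mathcal R||\Phi|)=O(t_j^2)$, and so
\[
|C_\tau|\leq\beta^{-1}\cdot O(4^{j^2}t_j^2)\leq\beta^{-1}q^{t_j}
\]
by the choice of $j_0$. This proves (b).

We call the members of $\bigcup_{\tau\in T_j}C_\tau$ the \textbf{$j$-words}. By (c), each $(j+1)$-word is a concatenation of $j$-words.

\medskip\noindent\textbf{Step 5: stages.}
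If $S$ is piecewise syndetic, this step is omitted. Otherwise, we group the levels into consecutive \textbf{stages}. A stage runs from a level $c$ to a level $J>c$, where the next stage begins, and it is devoted to one finite word $v$. Every $v$ receives infinitely many \textbf{recurrence stages} and, if $d^*(S)=0$, infinitely many \textbf{frequency stages}. The first stage begins at $j_0$.

Consider a stage beginning at level $c$, and put $\kappa=2^{-c^2/4}$. We first choose a function $\phi:A^{m_c}\to[0,1]$. In a frequency stage, $\phi(w)$ is the number of occurrences of $v$ in $w$, divided by $m_c$.

In a recurrence stage, if $v$ occurs in no $c$-word, we perform Step 4 once and end the stage. Otherwise, choose $\tau_0\in T_c$ and $W\in C_{\tau_0}$ containing $v$. Replace $\nu_{\tau_0}$ by $(1-c^{-2})\nu_{\tau_0}+c^{-2}\delta_W$, do the same for the empty request of type $\tau_0$, and multiply $\gamma_c$ by $1-c^{-2}$. This preserves (a)--(c). Let $\phi$ be the indicator of the set of words containing $v$.

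In either case, let $\bar\phi$ be the expectation of $\nu_\tau(\phi)$ when $\tau$ is the type of a $c$-block in a random environment. In a recurrence stage, by the choice of $j_0$,
\begin{equation}\label{positive}
\bar\phi\geq c^{-2}(Rc^2)^{-4Kc}>\kappa .
\end{equation}

Call a $c$-block $I\subset B$ \textbf{remote} in $B$ if it and the $2K$ nearest $c$-blocks on each side of it lie in $B\setminus S$. As $S$ is not piecewise syndetic, we can choose $J$ so that every $J$-block has at least $(4K+1)2^{c^2}$ remote $c$-blocks. In a frequency stage we also require that at most a proportion $\kappa$ of its $c$-blocks fail to be remote, which is possible because $d^*(S)=0$.

For a word $w$ on a block $B$ and a $c$-block $I\subset B$, write $\phi_I(w)=\phi(w|_I)$. We build the levels $c<j\leq J$ by Step 4, letting $\Phi$ consist of $1$, the functions $\phi_I$, and the products $\phi_I\phi_{I'}$ with $I\neq I'$.

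Let $\xi$ be a request of level $j\in[c,J]$ with planted environment $\omega$, and put $Y_I=\rho_{\xi_I(\omega)}(\phi)$. We claim that for distinct $c$-blocks $I,I'\subset B$,
\begin{equation}\label{moments}
|\rho_\xi(\phi_I)-\E Y_I|\leq e_j,\qquad|\rho_\xi(\phi_I\phi_{I'})-\E Y_IY_{I'}|\leq2e_j,
\end{equation}
where $e_j=4\sum_{c<i\leq j}\eta_i\leq2^{-c^2}$. This is trivial for $j=c$. For larger $j$, condition on $\omega|_{N(B)}$. The inductive hypothesis for the children gives the first bound for $\tilde\rho_\xi$ with error $e_{j-1}$, and it gives the second with error $2e_{j-1}$ when $I$ and $I'$ lie in the same child. When they lie in different children, both the product measure and the conditional expectation of $Y_IY_{I'}$ factor, so the error is again at most $2e_{j-1}$. Passing from $\tilde\rho_\xi$ to $\rho_\xi$ adds at most $4\eta_j$, which proves the claim.

Now let $j=J$. If $I$ is remote, then $I$ misses $S$, and $\partial I$ consists of members of $B^\circ$ which are not relevant to $B$. So $Y_I=\nu_{\omega|_{\partial I}}(\phi)$ has mean $\bar\phi$. Two remote blocks with at least $2K$ blocks of level $c$ between them have disjoint borders, and so their variables $Y_I$ are independent. Let $F$ be the average of $\phi_I$ over the remote blocks of $B$. Expanding the square and using (\ref{moments}) and the choice of $J$ gives
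\[
\rho_\xi\big((F-\bar\phi)^2\big)\leq4\cdot2^{-c^2}+2^{-c^2}.
\]
By Chebyshev's inequality and the choice of $j_0$,
\[
\rho_\xi(|F-\bar\phi|\geq\kappa)\leq5\cdot2^{-c^2/2}\leq c^{-2}.
\]

In a recurrence stage, let $G\subset A^{m_J}$ be the set of words containing $v$. In a frequency stage, let $G$ be the set of words for which the average of $\phi_I$ over all $c$-blocks $I$ is within $2\kappa$ of $\bar\phi$. By (\ref{positive}) in the first case and the choice of $J$ in the second, $\rho_\xi(G)\geq1-c^{-2}$ for every request $\xi$ of level $J$. Some $J$-block misses $S$, so there are empty requests of all types, and hence $\nu_\tau(G)>0$ for all $\tau\in T_J$.

We end the stage by conditioning all $\nu_\tau$ and $\rho_\xi$ of level $J$ on $G$, and multiplying $\gamma_J$ by $1-c^{-2}$. Property (a) survives because $\nu_\tau(\,\cdot\mid G)\geq\nu_\tau|_G$ and $\rho_\xi|_G\geq(1-c^{-2})\rho_\xi(\,\cdot\mid G)$, and because $\rho_\xi=\nu_\tau$ still holds for empty requests. Properties (b) and (c) survive because supports only shrink. Now every $J$-word belongs to $G$.

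\medskip\noindent\textbf{Step 6: the subshift.}
Let $X$ be the set of sequences in which each finite subword occurs in some $j$-word for all large $j$. This set is closed and shift-invariant.

Let $u\in A^S$, and let $B_j$ be the $j$-block containing $0$. Applying (a) to the request $(B_j,u|_{S\cap B_j},\omega_S|_{\partial B_j})$ gives a $j$-word on $B_j$ which agrees with $u$. A subsequence of these words converges to some $x\in A^\Z$ with $x|_S=u$. For every $j$, the word $x|_{B_j}$ is a $j$-word, and so $x\in X$. Thus \textbf{$X$ is unrestricted along $S$}.

Next, let $n$ be large, and take $n'$ and $j$ as in (\ref{scale}). A member of $L_{n'}(X)$ occurs in a word $w$ of some level above $j$. Apply (c) repeatedly to $w$. By (\ref{split}), the successive extensions are made on disjoint sets of blocks. We therefore obtain a single environment $\omega$ with $w|_I\in C_{\omega|_{\partial I}}$ for all $j$-blocks $I$ in the domain of $w$.

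Our occurrence meets a run of $r\leq K$ such blocks, with $rm_j\leq n'+2m_j$. It is determined by its starting position in the first block, the types of the $r$ blocks, and the $r$ words on them. By (b) and (\ref{cap}),
\[
\log p_X(n')\leq\log m_j+K\log|T_j|+(1+\eps)\big(s(n'+2m_j)+2Kt_j\big).
\]
Here $2Kt_j=2\eps g(m_j)$, and $K\log|T_j|=O(j)$ is at most $\eps g(m_j)$ for large $j$. Hence
\[
\log p_X(n)\leq\log p_X(n')\leq(1+6\eps)\,g(n'+2m_j),
\]
and by (\ref{scale}), \textbf{$X$ satisfies the bound} (\ref{goal}).

Suppose that $S$ is not piecewise syndetic, and let $v$ occur in $X$. Then $v$ occurs in a $c$-word for all large $c$, so after some recurrence stage all $J$-words contain $v$. Every member of $L_{2m_J}(X)$ occurs in a concatenation of $J$-words, and therefore contains $v$. Thus \textbf{$X$ is minimal}.

Finally, suppose that $d^*(S)=0$, and consider a frequency stage for a word $v$. Apart from its two ends, any long word of $X$ is a concatenation of $J$-words, all of which lie in $G$. Allowing for occurrences of $v$ which straddle two $c$-blocks, every invariant measure gives the cylinder of $v$ a mass in
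\[
[\bar\phi-2\kappa,\ \bar\phi+2\kappa+|v|/m_c].
\]
Since $c$ can be arbitrarily large, all invariant measures agree on this cylinder. Thus \textbf{$X$ is uniquely ergodic}.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{sharpproof}

The \textbf{spread} of nonempty finite sets $P_1,P_2,\ldots$ is a union $S\subset\N$ of translates of them, placed in order, where the gap before the $i$th is longer than $q^{q^{|P_1|+\cdots+|P_i|}}$. An interval of length $n$ which meets two of the translates contains at most $\log\log n$ elements of $S$. A subshift unrestricted along $S$ is unrestricted along each $P_i$.

A \textbf{pattern} is a finite set $P$ together with some $u\in A^P$, and a word \textbf{matches} it if the word agrees with $u$ on $P$. We will use the following union bound.
\begin{enumerate}
\item[$(*)$] Suppose that a random pattern in $[0,m)$ is always matched by some member of $L_m(X)$, and that each fixed member matches it with probability at most $\alpha$. Then $p_X(m)\geq1/\alpha$.
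\end{enumerate}

\begin{proof}[Proof of \textup{(1)}]
Put $M_j=\lceil q^{2^j/(j+1)}\rceil+2$, $d_0=1$, and $d_{j+1}=2M_jd_j$. The only \textbf{$0$-cluster} is $\{0\}$. A \textbf{$(j+1)$-cluster} is a set
\[
(P+ad_j)\cup(P'+(a+M_j)d_j),
\]
where $P$ and $P'$ are $j$-clusters and $0\leq a\leq M_j-3$. So a $j$-cluster is a subset of $[0,d_j)$ with $2^j$ elements. Let $S$ be the spread of all clusters.

We have $\log d_{j+1}=O(2^j/j)$, and $s(n)\geq2^j$ for $n\geq d_j$. Hence $s(n)/\log n\to\infty$. Put $n_j=(M_j-1)d_j$. Inside a cluster of higher level, any two of the constituent $j$-clusters have at least $n_j$ integers between them. Hence $s(n_j)=2^j$ for large $j$, and $d^*(S)=0$.

Suppose that $X$ is unrestricted along $S$ and that, for some $\delta>0$,
\[
p_X(n_j)\leq q^{(2-\delta)2^j}\qquad\text{for all }j\geq j_1,
\]
where $j_1$ is large. For $j\geq j_1$ we construct a random pattern on a random $j$-cluster which each member of $L_{d_j}(X)$ matches with probability at most $\alpha_j$, where
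\[
\alpha_{j_1}=q^{-2^{j_1}},\qquad\alpha_{j+1}=\alpha_j^2M_j^{-1/2}.
\]
This will be a contradiction. Indeed, $-2^{-j}\log\alpha_j$ increases by at least $1/(4j+4)$ at step $j$, and so is unbounded, whereas $(*)$ gives $1/\alpha_j\leq p_X(d_j)\leq p_X(n_j)\leq q^{2\cdot2^j}$.

For $j=j_1$, put independent uniform letters on a fixed cluster. For the inductive step, write $M=M_j$ and $p=p_X(n_j)$, and cut each $w\in L_{d_{j+1}}(X)$ into cells $w_0,\ldots,w_{2M-1}$ of length $d_j$. We use the halving algorithm of learning theory (see \cite{Littlestone}). For $M-1\leq l\leq2M-3$, guess that $w_l$ is the most common next cell among the members of $L_{n_j}(X)$ which begin with $w_{M-1}\cdots w_{l-1}$, breaking ties by a fixed rule. Each wrong guess at least halves the number of members consistent with the cells read so far. So at most $\log_2p$ guesses are wrong.

Call $a\in[0,M-3]$ \textbf{bad} for $w$ if the guess is wrong at $l=a+M-1$ or at $l=a+M$. At most $2\log_2p$ values are bad. If $a$ is not bad, then the word $w_a\cdots w_{a+M-2}\in L_{n_j}(X)$ determines the next two cells. In that case $(w_a,w_{a+M})$ belongs to a set $Z_a\subset L_{d_j}(X)^2$ which does not depend on $w$ and has at most $p$ elements.

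Choose $a$ uniformly. Take two independent copies of the $j$th random pattern, and condition on the event that no pair in $Z_a$ matches them. Since $\alpha_j\leq q^{-2^j}$, this event has probability at least $1-p\alpha_j^2\geq1/2$. Place the two patterns in cells $a$ and $a+M$. A fixed $w$ can match the result only if $a$ is bad for $w$, so it matches with probability at most
\[
\frac{2\log_2p}{M-2}\cdot2\alpha_j^2\leq\alpha_j^2M^{-1/2}.
\]
The last inequality holds for large $j$ because $\log_2p=O(2^j)$.
\end{proof}

The next two parts combine Rao's bound for orthogonal arrays \cite{Rao} with the game-theoretic view of covering problems from \cite{MP}.

\begin{lemma}\label{game}
Let $I_1,\ldots,I_k\subset[0,m)$ be disjoint intervals of length $\ell\geq2$, and let $\mathcal P$ be the family of sets obtained by choosing two points from each. If $p_X(m)<\ell^k$, then there are $\theta>1$ and a random pattern on a member of $\mathcal P$ which each word in $L_m(X)$ matches with probability at most $q^{-2k}/\theta$.
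\end{lemma}

\begin{proof}
If not, then by the minimax theorem some probability measure $\nu$ on $L_m(X)$ gives mass at least $q^{-2k}$ to the set of words matching any given pattern on a member of $\mathcal P$. The marginal of $\nu$ on each $P\in\mathcal P$ is then uniform. Identify $A$ with $\Z/q\Z$. For each set $V$ consisting of one point from each interval, put
\[
\chi_V(w)=\exp\Big(\frac{2\pi i}q\sum_{y\in V}w(y)\Big).
\]
The union of two such sets lies in a member of $\mathcal P$, so these $\ell^k$ functions are orthonormal in $L^2(\nu)$. Hence $p_X(m)\geq\ell^k$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Call a nonempty finite set $P$ \textbf{thin} if $|P\cap I|\leq\lceil|I|^{1/2}\rceil$ for all intervals $I$, and let $S$ be the spread of all thin sets. Finite sets of positive squares are thin, so $s(n)\sim\sqrt n$. Suppose that $X$ is unrestricted along $S$ and $\log p_X(n)\leq(1+o(1))\sqrt n$.

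Put $\ell=8k$, $m=16k^2$, and $I_i=[(2i-2)\ell,(2i-1)\ell)$. For large $k$ we have $p_X(m)<\ell^k$. Fix such a $k$ and apply Lemma~\ref{game}. Every member of $\mathcal P$ is thin, because an interval meeting $r\geq2$ of the $I_i$ has length at least $(r-1)\ell\geq(2r)^2$.

For $N\geq2$, put $D=4k^2(N+2)+m$. Any set $\bigcup_{0\leq i<N}(P_i+iD)$ with $P_i\in\mathcal P$ is also thin, because an interval meeting $r\geq2$ of its pieces has length at least $4k^2(N+2)(r-1)\geq(2kr)^2$. Using $N$ independent copies of the random pattern, $(*)$ gives
\[
\log p_X(ND)\geq N(2k+\log\theta).
\]
Since $\sqrt{ND}\sim2kN$ as $N\to\infty$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Let $U$ be the set of squarefree positive integers. Its density and Banach density are both $\delta=6/\pi^2$, and by the Chinese remainder theorem it is not piecewise syndetic. Put $\ell=q^2+1$. Let $S$ be the spread of all sets obtained, for some $N\geq2$, by choosing two points from $[\ell y,\ell y+\ell)$ for each $y\in U\cap[0,N)$. Then $S$ is not piecewise syndetic, and $d^*(S)=2\delta/\ell$.

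Suppose that $X$ is unrestricted along $S$ and $h(X)=d^*(S)\ln q$. Since $\log\ell>2$, we can fix $M$ with $p_X(\ell M)<\ell^{\delta M}$. The sets $(U-iM)\cap[0,M)$, $i\geq0$, take finitely many values, and their average size is $\delta M$. So there are $c>0$ and one value $V$, with $|V|\geq\delta M$, which is taken by at least $cN$ indices $i<N$ for infinitely many $N$.

Apply Lemma~\ref{game} with $m=\ell M$ to the intervals $[\ell y,\ell y+\ell)$, $y\in V$. For each index $i<N$ giving the value $V$, place an independent copy of the resulting random pattern in $[im,(i+1)m)$. For the remaining $y\in U\cap[0,NM)$, put independent uniform letters at $\ell y$ and $\ell y+1$. By $(*)$, for infinitely many $N$,
\[
\log p_X(Nm)\geq2|U\cap[0,NM)|+cN\log\theta.
\]
Dividing by $Nm$ gives $h(X)>d^*(S)\ln q$, a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(4)}]
Choose even numbers $r_i$ with $r_{i+1}\geq q^{2r_i}$. Let $S$ be the spread of the progressions $P_i=\{0,D_i,\ldots,(D_i^2-1)D_i\}$, where $D_i=q^{r_i}$. Fix a large $i$, and write $r=r_i$, $D=D_i$, and $n=rD$. Then
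\[
\max(\log n,\,s(1.1n))\leq1.1r+1,
\]
which also shows that $d^*(S)=0$. Since $7/6>1.06\cdot1.1$, it suffices to prove that $\log p_X(n)\geq7r/6-5$.

For each pattern on $P_i$, choose a matching word in $L_{D^3}(X)$. Form a bi-infinite concatenation of these words using independent uniform patterns, and shift it by an independent uniform element of $[0,D^3)$. This gives a stationary process $y$. Conditionally on the shift, the letters of $y$ along one coset of $D\Z$ are independent and uniform.

Let $H(l)$ be the Shannon entropy of $y|_{[0,l)}$ to base $q$. The increments of $H$ decrease to the entropy rate, which is at least $1/D$. Therefore
\begin{equation}\label{concave}
H(n)\geq H(l)+(n-l)/D\qquad(l\leq n).
\end{equation}
The interval $[0,n)$ meets two of the concatenated words with probability at most $n/D^3$, and so $H(n)\leq\log p_X(n)+1+n^2/D^3\leq\log p_X(n)+2$.

Let $E$ be the event that $y|_{[0,n/2)}$ has a period at most $D$, and let $z$ be its probability. A word with no such period cannot start at two positions within distance $D$ of each other, so by stationarity it has probability at most $1/D$. Hence $H(n/2)\geq(1-z)r$.

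By the theorem of Fine and Wilf \cite{FW}, two sequences with periods at most $D$ which agree in $2D$ consecutive places are equal. So on $E$, the word $y|_{[0,2D)}$ determines $y|_{[0,n/2)}$, and each value of the latter has probability at most $q^{-r/2}$. Thus the pair $(y|_{[0,2D)},1_E)$ has entropy at least $zr/2$, and $H(2D)\geq zr/2-1$. Now (\ref{concave}) gives
\[
H(n)\geq\max\big((1-z)r+r/2,\ zr/2+r-3\big)\geq7r/6-3,
\]
as required.
\end{proof}

\begin{remark}
For $d^*(S)=0$, Theorem~\ref{mainthm} and (\ref{lower}) determine the best possible growth of $\log p_X(n)$ up to a constant factor in all cases. They determine it up to the factor $1+\eps$ and the dilation when $s(n)/\log n$ tends to $0$ or $\infty$. When $s(n)$ is comparable to $\log n$, both have polynomial growth and Theorem~\ref{sharp}(4) shows that the degree suggested by (\ref{lower}) can be too small, but we have not determined the optimal degree.
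\end{remark}

\end{document}
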